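\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\dt}{\otimes^{\mathsf{L}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}

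\title{The telescope conjecture for polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  There is no Hilbert basis theorem for the telescope conjecture: for every $n$
  we construct a commutative ring $R$ such that the conjecture holds for
  $R[x_1,\dots,x_n]$ and fails for $R[x_1,\dots,x_{n+1}]$. On the other hand,
  the conjecture ascends along a flat map of finite presentation if the map is
  quasi-finite, or if its source is a countably generated algebra over an
  uncountable field.
\end{abstract}
\maketitle

\section*{Introduction}
Let $R$ be a commutative ring and let $\D(R)$ be its unbounded derived category.
A localizing subcategory of $\D(R)$ is \emph{smashing} if it is the kernel of a
localization functor that preserves coproducts. Any set of perfect complexes
generates a smashing subcategory, and the \emph{telescope conjecture} for $R$
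asserts that there are no others. When it holds, we call $R$ \emph{telescoping},
as in \cite{HR17}. This article concerns the ascent problem: if $R$ is
telescoping and $S$ is a flat $R$-algebra of finite presentation, is $S$
telescoping? We first summarize what is known.

Noetherian rings are telescoping by a theorem of Neeman \cite{Nee92}, and Keller
\cite{Kel94} found the first ring that is not. The conjecture has since been
proved for truncated polynomial algebras in infinitely many variables
\cite{DP08} and for absolutely flat rings \cite{Ste14}, and it has been decided
for rings of weak global dimension at most one \cite{BS17}.

Much is also known about descent. The conjecture can be verified on a Zariski
cover (Balmer--Favi \cite{BF11}), on an \'etale cover (Antieau \cite{Ant14}),
and on a faithfully flat cover of finite presentation (Hall--Rydh
\cite[Thm.~7.1]{HR17}); see \cite{BCH23,Lia26} for abstract versions. It can
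also be verified on stalks \cite{HHZ21}, and Hrbek \cite{Hrb25} has reduced it
to a condition on each local ring and its residue field. In the opposite
direction, the conjecture is known to pass to finite localizations and to their
kernels \cite{BF11,HHZ21,Lia26}. To our knowledge, the ascent problem was open
even for $S=R[x]$ and for finite \'etale $S$.

Our first main result is that ascent fails for polynomial rings, and that the
failure can be postponed for any prescribed number of variables.

\begin{maintheorem}\label{main:counter}
  Let $k$ be a field and let $n\geq 0$. There is a local $k$-algebra $R$ with
  residue field $k$ such that, for every $m\geq 0$, the following are equivalent:
  \begin{enumerate}
  \item $R[x_1,\dots,x_m]$ is telescoping;
  \item $R\otimes_k k(x_1,\dots,x_m)$ is telescoping;
  \item $m\leq n$.
  \end{enumerate}
  The ring $R$ can be chosen to be a domain, or to have Krull dimension zero,
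  and it is countable if $k$ is countable. For $n=0$ it can be chosen to be a
  normal domain of dimension two.
\end{maintheorem}

The normal example is easy to write down. Let $\ell$ be a prime different from
the characteristic of $k$, and let $N$ be the ideal of
$k[s]_{(s)}[t^{1/\ell^\infty}]$ generated by the elements $st^{1/\ell^i}$. Then
the ring $k+N$ is telescoping and $(k+N)[x]$ is not, and the same is true after
localizing $k+N$ at $N$.

Thus the telescope conjecture is not local for the smooth topology. Our second
result is that it is local for the \'etale topology, which gives a converse to
Antieau's theorem for derived categories of schemes.

\begin{maintheorem}\label{main:qf}
  Let $R\to S$ be flat, quasi-finite, and of finite presentation (e.g., \'etale
  or finite locally free). If $R$ is telescoping, then so is $S$.
\end{maintheorem}

No larger class of flat algebras of finite presentation works over every base.
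Indeed, there is a ring over which such an algebra is telescoping if and only if
it is quasi-finite (Corollary~\ref{C:sharp}). A restriction on the size of the
base, however, restores the Hilbert basis theorem.

\begin{maintheorem}\label{main:uncountable}
  Let $R$ be a countably generated algebra over an uncountable field. If $R$ is
  telescoping, then so is every flat $R$-algebra of finite presentation. In
  particular, so is $R[x_1,\dots,x_m]$ for every $m$.
\end{maintheorem}

By Theorem~\ref{main:counter}, neither cardinality assumption can be dropped.
The situation resembles that of polynomial rings over nil algebras, which are
nil when the ground field is uncountable \cite{Ami56} but need not be when it
is countable \cite{Smo00}.

We prove Theorems~\ref{main:qf} and~\ref{main:uncountable} for perfect ring
maps, a class that also includes quotients by regular sequences. We do not know
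whether they hold without any bound on Tor-dimension (Remark~\ref{R:open}).

All proofs use the tensor idempotents of Balmer--Favi. For
Theorem~\ref{main:qf}, we show that the elementary symmetric functions of the
conjugates of an idempotent descend to the base, and that they control the
idempotent itself (Lemma~\ref{L:symmetric}). For Theorem~\ref{main:counter}, we
build a noetherian ring $C$ into a maximal ideal $N$ of a non-noetherian ring.
The closed points of $\Spec C$ outside a prescribed countable union of divisors
then give smashing subcategories that are not generated by perfect complexes,
and the ring is telescoping exactly when there are no such points
(Theorem~\ref{T:pinched}). A transcendental extension of the ground field can
create such points.

\subsection*{Assumptions and conventions}
Rings are commutative and unital. The residue field at a prime $\fp$ is
$\kappa(\fp)$. A tensor product without a subscript is taken in the derived
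category under discussion. A tensor product with a subscript is derived only
when it is written $\dt$. For a ring map $R\to S$ and $M\in\D(R)$, we put
$M_S=S\dt_R M$.

\section{Idempotents in derived categories of rings}
This section fixes notation and states the published results that we use. Let
$R$ be a ring. Since $\D(R)$ is generated by its unit, all of its localizing
subcategories are tensor ideals.

\subsection{Idempotent triangles}
An \emph{idempotent triangle} over $R$ is a distinguished triangle
\[
  e\to R\to f\to e[1]\qquad\text{with}\qquad e\otimes f=0.
\]
We refer to it as \emph{the idempotent $e$}, and we call $f$ the
\emph{complement} of $e$. By \cite[Thm.~3.5]{BF11}, sending $e$ to
$\ker(f\otimes-)$ is a bijection from isomorphism classes of idempotents to
smashing subcategories. An object $M$ is \emph{$e$-local} if $e\otimes M=0$.
The $e$-local objects form the right orthogonal of $\ker(f\otimes -)$. They are
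therefore closed under products as well as under cones and coproducts.

We write $e\leq e'$ for inclusion of the corresponding smashing subcategories.
This holds if and only if $e\otimes f'=0$, where $f'$ is the complement of $e'$,
and also if and only if $e\to R$ factors through $e'\to R$. The idempotents form
a distributive lattice, in which $e\wedge e'=e\otimes e'$ and the complement of
$e\vee e'$ is $f\otimes f'$; see \cite[\S3]{BF11} and \cite[Thm.~5.5]{BKS20}.
For a ring map $R\to S$, the base change $e\mapsto e_S$ is a lattice
homomorphism.

The next lemma is well known; compare \cite[\S1]{Hrb25} and \cite[\S3]{BH26}.

\begin{lemma}\label{L:recognition}
  Let $X\in\D(R)$. If $\ker(X\otimes-)$ is closed under products, then it is the
  category of $e$-local objects for some idempotent $e$.
\end{lemma}
\begin{proof}
  In the derived $\infty$-category of $R$, the kernel of the colimit-preserving
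  functor $X\otimes-$ is presentable. Its inclusion preserves limits and
  colimits, so it has a left adjoint \cite[Cor.~5.5.2.9]{Lur09}. The resulting
  localization functor preserves coproducts, because its image is closed under
  coproducts.
\end{proof}

\subsection{Finite idempotents}
An idempotent is \emph{finite} if its smashing subcategory is generated by
perfect complexes. So $R$ is telescoping if and only if every idempotent over
$R$ is finite.

A subset $W\subseteq\Spec R$ is \emph{Thomason} if it is a union of sets $V(I)$
with $I$ finitely generated. The perfect complexes supported in $W$ generate a
smashing subcategory, whose idempotent we denote by $\Gamma_W$. Every finite
idempotent has this form \cite[Thm.~3.15]{Tho97}. The base change of $\Gamma_W$
is the finite idempotent attached to the preimage of $W$
\cite[Thm.~6.3]{BF11}.

\begin{example}\label{E:localization}
  Let $\Sigma\subseteq R$ be a multiplicative subset and let
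  $Z=\bigcup_{a\in\Sigma}V(a)$. The smashing subcategory of $\Gamma_Z$ is
  generated by the complexes $\cone(a\colon R\to R)$ with $a\in\Sigma$, and the
  complement of $\Gamma_Z$ is $\Sigma^{-1}R$. Clearing denominators shows that
  every Thomason subset of $\Spec\Sigma^{-1}R$ is the preimage of a Thomason
  subset of $\Spec R$.
\end{example}

\subsection{Good primes}
\begin{definition}
  A prime $\fp$ of $R$ is \emph{good} if every idempotent $e$ over $R_\fp$ with
  $e\otimes\kappa(\fp)=0$ is zero.
\end{definition}

In the terminology of \cite{Hrb25}, where the categories of $e$-local objects
are called definable tensor ideals, this says that $\kappa(\fp)$ generates
$\D(R_\fp)$ as a definable tensor ideal.

\begin{theorem}[{Hrbek \cite[Thm.~A]{Hrb25}}]\label{T:hrbek}
  A ring is telescoping if and only if all of its primes are good.
\end{theorem}

The following consequences are essentially known; see \cite[\S4]{HHZ21} and
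\cite[Thm.~7.1]{HR17}.

\begin{corollary}\label{C:basic}
  Let $R$ be a ring.
  \begin{enumerate}
  \item\label{CI:noeth} If $R_\fp$ is noetherian, then $\fp$ is good.
  \item\label{CI:loc} If $R$ is telescoping, then so is every localization
    $\Sigma^{-1}R$.
  \item\label{CI:descent} If $R\to S$ is faithfully flat and $S$ is telescoping,
    then so is $R$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Claim \eqref{CI:noeth} follows from Theorem~\ref{T:hrbek} and Neeman's theorem
  \cite{Nee92}. Claim \eqref{CI:loc} holds because goodness depends only on the
  local ring. For \eqref{CI:descent}, let $e$ be an idempotent over $R_\fp$ with
  $e\otimes\kappa(\fp)=0$, and choose a prime $\fq$ of $S$ over $\fp$. Since
  $\fq$ is good, $e_{S_\fq}=0$. Since $R_\fp\to S_\fq$ is faithfully flat,
  $e=0$.
\end{proof}

\section{Gluing results}
We prove three statements that assemble finite idempotents from pieces. The
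first two rest on the following consequence of Nakayama's lemma.

\begin{lemma}\label{L:retract}
  Let $R$ be a local ring with residue field $\kappa$. Let $e$ and $e'$ be
  idempotents with $e\otimes\kappa=0$ and $e\wedge e'=0$. If $W$ is a Thomason
  subset with $\Gamma_W\leq e\vee e'$, then $e\wedge\Gamma_W=0$.
\end{lemma}
\begin{proof}
  Let $f$ and $f'$ be the complements, and let $P$ be a perfect complex
  supported in $W$. The composite $e\otimes P\to P\to f'\otimes P$ also factors
  as
  \[
    e\otimes P\to e\otimes f'\otimes P\to f'\otimes P.
  \]
  The first map has fiber $e\otimes e'\otimes P=0$. The second has cone
  $f\otimes f'\otimes P$, which vanishes since $\Gamma_W\leq e\vee e'$. Hence
  $e\otimes P$ is a direct summand of $P$, so it is perfect. As
  $e\otimes P\otimes\kappa=0$, it is zero. Finally, $\Gamma_W$ lies in the
  localizing subcategory generated by such $P$, so $e\otimes\Gamma_W=0$.
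\end{proof}

\begin{lemma}\label{L:symmetric}
  Let $R$ be a local ring with residue field $\kappa$, and let $e_1,\dots,e_r$
  be idempotents over $R$. Suppose that the elementary symmetric functions
  \[
    c_j=\bigvee_{\substack{J\subseteq\{1,\dots,r\}\\ |J|=j}}\
    \bigwedge_{i\in J}e_i\qquad(1\leq j\leq r)
  \]
  are finite. If $e_1\otimes\kappa=0$, then $e_1=0$.
\end{lemma}
\begin{proof}
  Put $c_{r+1}=0$. Define $b_j$ like $c_j$, but using only the subsets $J$ that
  do not contain $1$. Then
  \[
    c_j\leq e_1\vee b_j\qquad\text{and}\qquad
    e_1\wedge b_j\leq e_1\wedge c_{j+1},
  \]
  the latter by distributivity. So if $e_1\wedge c_{j+1}=0$, then
  Lemma~\ref{L:retract} applies with $e'=b_j$ and gives $e_1\wedge c_j=0$. By
  descending induction, $e_1\wedge c_1=0$. But $e_1\leq c_1$.
\end{proof}

The next result is a form of Liang's recollement principle for the telescope
conjecture \cite{Lia26}. We include a proof of the version that we need.

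\begin{proposition}\label{P:glue}
  Let $\Sigma$ be a multiplicative subset of a ring $R$. If $\Sigma^{-1}R$ is
  telescoping, and $R/(a)$ is telescoping for all $a\in\Sigma$, then $R$ is
  telescoping. It suffices to assume the second condition for a set of
  generators of $\Sigma$.
\end{proposition}
\begin{proof}
  The hypotheses pass to the local rings of $R$. By Theorem~\ref{T:hrbek}, we
  may thus assume that $R$ is local with residue field $\kappa$, and we must
  show that an idempotent $e$ with $e\otimes\kappa=0$ is zero.

  Let $a$ be one of the generators of $\Sigma$. The ring $R/(a)$ is either zero
  or local and telescoping with residue field $\kappa$, so $e_{R/(a)}=0$. Hence
  every $R/(a)$-module is $e$-local. So is $\cone(a)$, whose two cohomology
  modules are killed by $a$. By the octahedral axiom, $\cone(a)$ is then
  $e$-local for all $a\in\Sigma$. With $Z$ as in Example~\ref{E:localization},
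  we get $e\wedge\Gamma_Z=0$.

  Since $\Sigma^{-1}R$ is telescoping, there is a Thomason subset
  $W\subseteq\Spec R$ such that $e$ and $\Gamma_W$ have the same base change to
  $\Sigma^{-1}R$. Comparing complements, we find that
  $e\vee\Gamma_Z=\Gamma_W\vee\Gamma_Z$. Lemma~\ref{L:retract} gives
  $e\wedge\Gamma_W=0$, and therefore $e=e\wedge(\Gamma_W\vee\Gamma_Z)=0$.
\end{proof}

The third statement is proved by a standard countable closure argument.

\begin{proposition}\label{P:countable}
  Let $R$ be a ring in which every countable subset is contained in a
  telescoping subring. Then $R$ is telescoping.
\end{proposition}
\begin{proof}
  Let $e$ be an idempotent over $R$. Represent $e\to R$ by a chain map $F\to R$,
  where $F$ is a semi-free complex with a fixed semi-free basis. Call a
  subcomplex $P\subseteq F$ \emph{small} if it is spanned by finitely many basis
  elements. Then $F$ is the directed union of its small subcomplexes. For a
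  subcomplex $P$ spanned by basis elements, put
  $T(P)=P\otimes_R\cone(P\to R)$. The complex $T(F)$ is acyclic, and it is the
  directed union of the complexes $T(P)$ with $P$ small.

  Let $P_0$ be small. As $T(P_0)$ is a bounded complex of finite free modules,
  the inclusion $T(P_0)\to T(F)$ is null-homotopic, and a null-homotopy takes
  its values in $T(P_1)$ for some small $P_1\supseteq P_0$. Repeating this, we
  obtain small subcomplexes $P_0\subseteq P_1\subseteq\cdots$ together with
  null-homotopies of the inclusions $T(P_i)\to T(P_{i+1})$. Let $F'$ be the
  union of the $P_i$.

  The differential of $F'$, the map $F'\to R$, and these homotopies have
  countably many matrix entries in total. Choose a telescoping subring $R_0$
  containing them. They define a complex $F'_0$ over $R_0$, which is a union of
  bounded complexes of finite free modules, and a map $F'_0\to R_0$. The
  homotopies show that $F'_0\otimes_{R_0}\cone(F'_0\to R_0)$ is acyclic. So
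  $F'_0$ is an idempotent over $R_0$, and it is finite. Its base change $F'$ is
  a finite idempotent over $R$. Moreover $F'\leq e$, because $F'\to R$ factors
  through $F$.

  Let $e'\leq e$ be the finite idempotent generated by all the perfect complexes
  in the smashing subcategory of $e$, and let $f'$ be its complement. Every $F'$
  as above satisfies $F'\leq e'$, that is, $F'\otimes f'=0$. Any cohomology
  class of $F\otimes f'$ comes from $P_0\otimes f'$ for some small $P_0$, hence
  from some $F'\otimes f'$. Thus $F\otimes f'=0$ and $e=e'$.
\end{proof}

\section{Descent of idempotents}
Hall and Rydh observed that the equality of two idempotents can be tested after
a conservative base change \cite[Thm.~4.1]{HR17}. In this section we use that
principle to compare the two pullbacks of an idempotent along
$S\rightrightarrows S\dt_RS$. The comparison is useful because of the following
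criterion.

\begin{proposition}\label{P:descent}
  Let $R\to S$ be a ring map such that $S$ is a perfect complex of $R$-modules.
  Let $e$ be an idempotent over $S$ with complement $f$. If $e\dt_Rf=0$, then
  $e$ is the base change of an idempotent over $R$.
\end{proposition}
\begin{proof}
  Let $\mathcal{K}\subseteq\D(R)$ be the kernel of $e\dt_R-$. An object $M$
  belongs to $\mathcal{K}$ if and only if $M_S$ is $e$-local. Since $S$ is
  perfect, $M\mapsto M_S$ preserves products, so $\mathcal{K}$ is closed under
  products. By Lemma~\ref{L:recognition}, $\mathcal{K}$ is the category of
  $e'$-local objects for an idempotent $e'$ over $R$, with complement $f'$ say.
  From $f'\in\mathcal{K}$ we get $e\dt_Sf'_S=0$, so $e\leq e'_S$. By hypothesis
  $f\in\mathcal{K}$. This gives $e'_S\dt_Sf=e'\dt_Rf=0$, so $e'_S\leq e$.
\end{proof}

\begin{corollary}\label{C:surjective}
  Let $R\to S$ be a surjection such that $S$ is a perfect complex of
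  $R$-modules. Then every idempotent over $S$ is the base change of an
  idempotent over $R$.
\end{corollary}
\begin{proof}
  Regard $T=S\dt_RS$ as a commutative ring spectrum. It has finitely many
  nonzero homotopy groups, and the multiplication $T\to S$ identifies $S$ with
  $\pi_0T$. By its Postnikov tower, the $T$-module $T$ is a finite iterated
  extension of shifts of $S$-modules. It follows that a $T$-module $X$ with
  $X\dt_TS=0$ is zero. If $e$ is an idempotent over $S$ with complement $f$,
  then $X=e\dt_Rf$ is a $T$-module with $X\dt_TS\simeq e\dt_Sf=0$. So
  Proposition~\ref{P:descent} applies.
\end{proof}

Let $g\in R[x]$ be monic of degree $d\geq1$. Its \emph{splitting algebra} is the
quotient $S$ of $R[y_1,\dots,y_d]$ by the coefficients of $g-\prod_i(x-y_i)$.
The symmetric group $\fS_d$ acts on $S$ by permuting the $y_i$. The algebra $S$
is also the splitting algebra of $g/(x-y_1)$ over $R[y_1]/(g(y_1))$. By
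induction, $S$ is free of rank $(d-1)!$ over that ring, and free of rank $d!$
over $R$. The filtration used in the next proof is the one by graphs that is
familiar from the theory of Soergel bimodules.

\begin{corollary}\label{C:invariant}
  Let $S$ be the splitting algebra of a monic polynomial of degree $d\geq 1$
  over $R$. Let $e$ be an idempotent over $S$ with $\sigma^*e=e$ for all
  $\sigma\in\fS_d$, where $\sigma^*$ is base change along $\sigma$. Then $e$ is
  the base change of an idempotent over $R$.
\end{corollary}
\begin{proof}
  The ring $T=S\otimes_RS$ is the splitting algebra of $h=\prod_i(x-y_i)$ over
  the first factor $S$. Denote its universal roots by $z_1,\dots,z_d$. We claim
  that $T$ has a finite filtration by ideals whose successive quotients are
  isomorphic to the $T$-modules
  \[
    S_\sigma=T/(z_1-y_{\sigma(1)},\dots,z_d-y_{\sigma(d)})\cong S
    \qquad(\sigma\in\fS_d).
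  \]
  We prove this for any ring $S$ and any $y_1,\dots,y_d\in S$, by induction on
  $d$. The partial products of the $z_1-y_i$ generate a chain of ideals in
  $S[z_1]/(h(z_1))$ with successive quotients $S[z_1]/(z_1-y_i)$. As $T$ is flat
  over $S[z_1]/(h(z_1))$, it inherits a filtration with quotients $T/(z_1-y_i)$.
  Each of these is the splitting algebra of $h/(x-y_i)$ over $S$, and the claim
  follows.

  Let $f$ be the complement of $e$. Since $S$ is flat over $R$, we may view
  $X=e\dt_Rf$ as an object of $\D(T)$. For every $\sigma$ we have
  $X\dt_TS_\sigma\simeq e\dt_S\sigma^*f=0$. The filtration shows that $X=0$, and
  Proposition~\ref{P:descent} applies.
\end{proof}

\section{The telescope conjecture for quasi-finite algebras}
We treat two special cases first, and then combine them by Zariski's main
theorem.

\begin{proposition}\label{P:monic}
  If $R$ is telescoping and $g\in R[x]$ is monic, then $R[x]/(g)$ is
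  telescoping.
\end{proposition}
\begin{proof}
  We may assume that $g$ has degree $d\geq1$. The splitting algebra $S$ of $g$
  is faithfully flat over $R[x]/(g)$. By
  Corollary~\ref{C:basic}\eqref{CI:descent} and Theorem~\ref{T:hrbek}, it is
  enough to show that every prime $\fq$ of $S$ is good.

  Let $u$ be an idempotent over $S_\fq$ with complement $v$, and suppose that
  $u\otimes\kappa(\fq)=0$. Let $e$ be the fiber of $S\to S_\fq\to v$ in $\D(S)$.
  Then $e_{S_\fq}\simeq u$, so $e\dt_Sv\simeq u\dt_{S_\fq}v=0$. Thus $e$ is an
  idempotent over $S$ that extends $u$.

  The elementary symmetric functions of the family
  $(\sigma^*e)_{\sigma\in\fS_d}$ are invariant under $\fS_d$. By
  Corollary~\ref{C:invariant} they come from $R$, so they are finite. Base
  change the whole family to $S_\fq$ and apply Lemma~\ref{L:symmetric}. We
  obtain $u=0$.
\end{proof}

\begin{proposition}\label{P:quotient}
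  Let $P\to P'\to S$ be ring maps. Suppose that $P\to S$ is surjective, that $S$
  is a perfect complex of $P$-modules, and that $P'$ is telescoping. Then $S$ is
  telescoping.
\end{proposition}
\begin{proof}
  Let $\fq$ be a prime of $S$, with preimages $\fp\subseteq P$ and
  $\fp'\subseteq P'$. Let $e$ be an idempotent over $S_\fq$ with
  $e\otimes\kappa(\fq)=0$. By Corollary~\ref{C:surjective}, applied to
  $P_\fp\to S_\fq$, it is the base change of an idempotent $e'$ over $P_\fp$.
  Since $\kappa(\fp)=\kappa(\fq)$, we have $e'\otimes\kappa(\fp)=0$. Since
  $\fp'$ is good, the base change of $e'$ to $P'_{\fp'}$ is zero. Hence $e=0$.
\end{proof}

A ring map $R\to S$ of finite type is \emph{perfect} if $S$ is a perfect complex
over $R[x_1,\dots,x_r]$ for some, or equivalently for every, surjection
$R[x_1,\dots,x_r]\to S$ of $R$-algebras. Flat maps of finite presentation are
perfect. If $R\to S$ is perfect, then so is $R\to S[1/y]$ for every $y\in S$.
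See \cite[Tag 067G]{Stacks} for these facts.

\begin{theorem}\label{T:qf}
  Let $R\to S$ be a perfect and quasi-finite ring map. If $R$ is telescoping,
  then so is $S$.
\end{theorem}
\begin{proof}
  By Theorem~\ref{T:hrbek}, the question is Zariski-local on $\Spec S$. By
  Zariski's main theorem \cite[Tag 00Q9]{Stacks}, we may therefore assume that
  $S$ is generated by elements $y_1,\dots,y_r$ that are integral over $R$,
  together with an inverse of $y_1$. Choose monic polynomials $g_i$ over $R$
  with $g_i(y_i)=0$. The resulting surjection $P=R[x_1,\dots,x_r,z]\to S$
  factors through
  \[
    P'=P/\bigl(g_1(x_1),\dots,g_r(x_r),\,x_1z-1\bigr).
  \]
  The ring $P'$ is telescoping by Proposition~\ref{P:monic}, used $r$ times, and
  Corollary~\ref{C:basic}\eqref{CI:loc}. Now apply
  Proposition~\ref{P:quotient}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:qf}]
  A flat map of finite presentation is perfect, so this is a case of
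  Theorem~\ref{T:qf}.
\end{proof}

\begin{remark}
  Theorem~\ref{T:hrbek} is proved in \cite{Hrb25} for smashing tensor ideals on
  any quasi-compact and quasi-separated scheme. So Theorem~\ref{main:qf} holds
  for morphisms of such schemes as well.
\end{remark}

\begin{remark}\label{R:open}
  We do not know whether $R/(a)$ is telescoping when $R$ is telescoping and $a$
  is a zero divisor. A positive answer would extend Theorem~\ref{main:qf} to all
  quasi-finite algebras of finite presentation, and
  Theorem~\ref{main:uncountable} to all algebras of finite presentation.
\end{remark}

\section{Pinched rings}
In this section we decide the telescope conjecture for a family of rings that is
stable under purely transcendental extension of the ground field. The input
consists of
\begin{itemize}
\item a field $k$, and a prime $\ell$ different from its characteristic;
\item a noetherian $k$-algebra $C$ that is a domain; and
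\item a sequence $g=(g_0,g_1,\dots)$ of nonzero elements of $C$ such that $g_i$
  divides $g_{i+1}$.
\end{itemize}
Let $t$ be a variable, put $t_i=t^{1/\ell^i}$, and define
\[
  B_i=C[t_i],\qquad B=\bigcup_{i\geq0}B_i,\qquad
  N=\sum_{i\geq0}g_it_iB,\qquad \Lambda=\Lambda(k,C,g)=k+N.
\]
Then $\Lambda$ is a subring of the domain $B$, and $N$ is an ideal of both. As
an ideal of $\Lambda$ it is maximal, with residue field $k$. Geometrically,
$\Spec\Lambda$ is obtained from $\Spec B$ by pinching $V(N)$ to a point.

The $\ell$-power roots of $t$ are borrowed from Keller's example \cite{Kel94}.
The proof below also adapts two other known ideas. One is Hrbek's use of pure
embeddings into completions \cite{Hrb25}. The other is the principle that a
homologically unital ideal does not see the ring in which it sits \cite{SW92}.

\begin{theorem}\label{T:pinched}
  Every prime of $\Lambda$ other than $N$ is good. Moreover, the following are
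  equivalent:
  \begin{enumerate}
  \item\label{TI:tel} $\Lambda$ is telescoping;
  \item\label{TI:good} the prime $N$ of $\Lambda$ is good;
  \item\label{TI:max} every maximal ideal of $C$ contains some $g_i$.
  \end{enumerate}
\end{theorem}

We need one lemma for each direction.

\begin{lemma}\label{L:pure}
  Let $\fM$ be a prime of $B$, let $A=B_\fM$, and let $\fa$ be a finitely
  generated proper ideal of $A$. Then $A\to\prod_{m\geq1}A/\fa^m$ is a pure
  monomorphism of $A$-modules.
\end{lemma}
\begin{proof}
  Tensoring with a finitely presented module commutes with products. So we must
  show that $\bigcap_m\fa^mM=0$ for every finitely presented $A$-module $M$. The
  ring $A$ is the union of the noetherian local rings
  $A_i=(B_i)_{\fM\cap B_i}$. It is faithfully flat over each of them, since $B$
  is free over $B_i$. Let $z\in\bigcap_m\fa^mM$. For large $i$ we can write
  $\fa=\fa_iA$ and $M=M_i\otimes_{A_i}A$ and $z=z_i\otimes1$, where $\fa_i$ is a
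  proper ideal of $A_i$ and $M_i$ is a finite $A_i$-module. The maps
  $M_i/\fa_i^mM_i\to M/\fa^mM$ are injective by faithful flatness. Hence
  $z_i\in\bigcap_m\fa_i^mM_i$, which is zero by Krull's intersection theorem.
\end{proof}

Let $U\subseteq C$ be the multiplicative set generated by the $g_i$, and put
\[
  E=U^{-1}N=\bigcup_{i\geq 0} t_i\,U^{-1}B.
\]

\begin{lemma}\label{L:flat}
  Let $h\in C$ be nonzero and let $E'=E[1/h]$. Then $E'$ is a flat
  $\Lambda$-module with $NE'=E'$. For every $B$-module $M$, the natural map
  $E'\otimes_\Lambda M\to E'\otimes_BM$ is bijective.
\end{lemma}
\begin{proof}
  A finite subset of $E'$ is contained in $(t_i/c)B$ for some $i$ and some $c$
  that is the product of an element of $U$ and a power of $h$. Put
  $y=t_{i+1}/(cg_{i+1})\in E'$. Then
  \[
    t_i/c=g_{i+1}t_{i+1}^{\ell-1}\,y,
  \]
  so the finite subset is contained in $Ny$. This shows that $NE'=E'$. It also
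  shows that the submodules $\Lambda y$ with $0\neq y\in E'$ form a directed
  family with union $E'$. They are free of rank one, so $E'$ is flat. In
  addition, multiplication identifies $E'\otimes_\Lambda B$ with the directed
  union of the modules $By$, which is $E'$. Applying $-\otimes_BM$ gives the
  last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pinched}]
  For $a\in N$ we have $\Lambda[1/a]=B[1/a]$. So the local ring of $\Lambda$ at
  a prime other than $N$ has the form $B_\fP$, where $N\not\subseteq\fP$. Then
  $t\notin\fP$. The maps $B_0[1/t]\to B_i[1/t]$ are \'etale, so $B_\fP$ has the
  same strict henselization as the noetherian ring $(B_0)_{\fP\cap B_0}$. By
  faithful flatness, $B_\fP$ is noetherian. The first assertion now follows
  from Corollary~\ref{C:basic}\eqref{CI:noeth}, and Theorem~\ref{T:hrbek} shows
  that \eqref{TI:tel} and \eqref{TI:good} are equivalent.

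  \eqref{TI:max}$\Rightarrow$\eqref{TI:good}. Let $e$ be an idempotent over
  $\Lambda_N$ with $e\otimes k=0$. Then every $\Lambda_N$-module that is killed
  by a power of $N$ is $e$-local. Put
  $B'=B\otimes_\Lambda\Lambda_N=(1+N)^{-1}B$. The module $B'/\Lambda_N$ is
  killed by $N$. So to prove that $e=0$ it suffices to prove that $B'$ is
  $e$-local. This can be checked after localizing at the maximal ideals of $B'$,
  and these correspond to the maximal ideals $\fM$ of $B$ that contain $N$.

  Such an $\fM$ contains some $g_j$. Indeed, otherwise it contains every $t_i$.
  Then $\fM\cap C$ is a maximal ideal of $C=B/(t_0,t_1,\dots)$ that contains no
  $g_j$, contrary to \eqref{TI:max}. Let $A=B_\fM$ and
  \[
    \fa=(g_j,\,g_0t_0,\dots,g_{j-1}t_{j-1})A.
  \]
  This is a finitely generated proper ideal of $A$. It contains $N$, because
  $g_j$ divides $g_i$ for $i\geq j$. Thus every $A/\fa^m$ is $e$-local, and so
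  is $\prod_mA/\fa^m$. A pure exact sequence is a filtered colimit of split
  exact sequences \cite[Tag 058K]{Stacks}. By Lemma~\ref{L:pure}, the map
  $e\otimes A\to e\otimes\prod_mA/\fa^m=0$ is therefore injective on cohomology.
  Hence $A$ is $e$-local, as required.

  \eqref{TI:good}$\Rightarrow$\eqref{TI:max}. Suppose that $\fq$ is a maximal
  ideal of $C$ that contains no $g_i$. Choose nonzero generators $h_1,\dots,h_r$
  of $\fq$, with $r=0$ if $\fq=0$. Form the stable Koszul complex
  \[
    Q=(C\to C[1/h_1])\otimes_C\dots\otimes_C(C\to C[1/h_r]),
  \]
  in degrees $0,\dots,r$, with its projection $Q\to C$. Put $e=Q\otimes_CN$, and
  consider the composite
  \[
    e\to N\to\Lambda
  \]
  in $\D(\Lambda)$. We will show that $e$ is an idempotent, that $e\otimes k=0$,
  and that $e_{\Lambda_N}\neq0$. This contradicts \eqref{TI:good}.

  Every cohomology class of $Q\otimes_C(E/N)$ is killed both by a power of $\fq$
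  and by an element of $U$. Since $\fq$ is maximal and disjoint from $U$, this
  complex is acyclic. So $e\simeq Q\otimes_CE$. By Lemma~\ref{L:flat}, the
  latter is a bounded complex of flat $\Lambda$-modules, we have
  $e\dt_\Lambda k=0$, and
  \begin{equation}\label{E:formula}
    e\dt_\Lambda M\simeq Q\otimes_C(E\otimes_BM)
    \qquad\text{for every $B$-module $M$.}
  \end{equation}
  The right side is acyclic if some $h_j$ acts invertibly on $M$. The cone of
  $e\to N$ is a finite iterated extension of shifts of the modules
  $N[1/\prod_{j\in J}h_j]$ with $J\neq\emptyset$, so it is annihilated by
  $e\dt_\Lambda-$. So is $k=\cone(N\to\Lambda)$. By the octahedral axiom,
  $e\otimes\cone(e\to\Lambda)=0$. Thus $e$ is an idempotent.

  Finally, let $\Omega$ be the fraction field of the domain
  $B/\fq B=\bigcup_i(C/\fq)[t_i]$. The $g_i$ and the $t_i$ are units in
  $\Omega$, so $E\otimes_B\Omega\cong\Omega$. The $h_j$ vanish in $\Omega$, so
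  \eqref{E:formula} gives $e\dt_\Lambda\Omega\simeq\Omega\neq0$. An element of
  $\Lambda\setminus N$ has constant term in $k^\times$, and hence is nonzero in
  $\Omega$. Therefore $\Omega$ is a $\Lambda_N$-algebra, and
  $e_{\Lambda_N}\neq0$.
\end{proof}

\section{The telescope conjecture for polynomial rings}
Over a field, the results above let us replace a polynomial ring by its generic
fiber.

\begin{proposition}\label{P:generic}
  Let $R$ be an algebra over a field $k$. Then $R[x_1,\dots,x_m]$ is telescoping
  if and only if $R\otimes_kk(x_1,\dots,x_m)$ is telescoping.
\end{proposition}
\begin{proof}
  Suppose first that $m=1$. The ring $R\otimes_kk(x)$ is the localization of
  $R[x]$ at the monic polynomials in $k[x]$, which gives one implication.
  Conversely, suppose that $R\otimes_kk(x)$ is telescoping. Then $R$ is
  telescoping by Corollary~\ref{C:basic}\eqref{CI:descent}. So $R[x]/(g)$ is
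  telescoping for every monic $g\in k[x]$ by Proposition~\ref{P:monic}, and
  $R[x]$ is telescoping by Proposition~\ref{P:glue}.

  In general, the case of one variable shows that $R[x_1,\dots,x_m]$ is
  telescoping if and only if $(R\otimes_kk(x_m))[x_1,\dots,x_{m-1}]$ is. We
  conclude by induction, applied over the field $k(x_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:uncountable}]
  Let $k$ be the uncountable ground field. The algebra $R$ has a countable basis
  over $k$, which we may assume contains $1$. The structure constants lie in a
  countable subfield $k_0$, so $R=R_0\otimes_{k_0}k$ for a $k_0$-algebra $R_0$.

  Let $k_1\subseteq k$ be a countable subfield containing $k_0$. Since $k$ is
  uncountable, it contains an element that is transcendental over $k_1$. This
  gives an embedding $k_1(x)\to k$ over $k_0$, and hence a faithfully flat map
  $R_0\otimes_{k_0}k_1(x)\to R$. By Corollary~\ref{C:basic}\eqref{CI:descent},
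  the ring $R_0\otimes_{k_0}k_1(x)$ is telescoping.

  Every countable subset of $R\otimes_kk(x)=R_0\otimes_{k_0}k(x)$ lies in a
  subring of this form. By Propositions~\ref{P:countable} and~\ref{P:generic},
  $R[x]$ is telescoping. As $R[x]$ is again countably generated over $k$, every
  $P=R[x_1,\dots,x_m]$ is telescoping. Proposition~\ref{P:quotient}, with
  $P'=P$, now shows that $S$ is telescoping for every perfect map $R\to S$. This
  covers the flat maps of finite presentation.
\end{proof}

We return to the rings $\Lambda=\Lambda(k,C,g)$. Put $\tau=g_0t_0\in N$. For
$b\in B$ and $a\geq2\ell^i$ we have
\[
  (g_it_ib)^a\in\tau^2B\subseteq\tau N\subseteq\tau\Lambda.
\]
So $\Lambda/\tau\Lambda$ is a local ring of dimension zero with residue field
$k$.

\begin{proposition}\label{P:criterion}
  Let $R$ be one of the rings $\Lambda$, $\Lambda_N$, and $\Lambda/\tau\Lambda$,
  and let $L=k(x_1,\dots,x_m)$. Then $R[x_1,\dots,x_m]$ is telescoping if and
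  only if every maximal ideal of $C\otimes_kL$ contains some $g_i$.
\end{proposition}
\begin{proof}
  The ring $C\otimes_kL$ is a localization of $C[x_1,\dots,x_m]$, so it is a
  noetherian domain. We have
  $\Lambda':=\Lambda\otimes_kL=\Lambda(L,C\otimes_kL,g)$, with distinguished
  maximal ideal $N'=N\otimes_kL$. By Theorem~\ref{T:pinched} and
  Proposition~\ref{P:generic}, it remains to show that $R\otimes_kL$ is
  telescoping if and only if $\Lambda'$ is.

  The ring $\Lambda_N\otimes_kL$ is a localization of $\Lambda'$ in which $N'$
  survives. Since all other primes of $\Lambda'$ are good, this settles the case
  $R=\Lambda_N$.

  For $R=\Lambda/\tau\Lambda$ we have $R\otimes_kL=\Lambda'/\tau\Lambda'$. If
  $\Lambda'$ is telescoping, then so is this quotient by
  Proposition~\ref{P:quotient}, because $\tau$ is not a zero divisor. The
  converse follows from Proposition~\ref{P:glue}, since $\Lambda'[1/\tau]$ is
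  telescoping by the first assertion of Theorem~\ref{T:pinched}.
\end{proof}

\begin{example}\label{E:normal}
  Let $C=k[s]_{(s)}$ and $g_i=s$ for all $i$. The maximal ideal of $C$ contains
  $s$. The kernel of the surjection $C\otimes_kk(x)\to k(x)$ with $s\mapsto x$
  does not. So $\Lambda$ and $\Lambda_N$ are telescoping, while $\Lambda[x]$ and
  $\Lambda_N[x]$ are not.

  The domain $\Lambda$ is normal. Indeed, $B$ is a union of regular domains, so
  it is normal, and it has the same fraction field as $\Lambda$. If $b\in B$ is
  integral over $\Lambda$, then its image in
  $B/N=C\times_kk[t^{1/\ell^\infty}]$ is algebraic over $k$. The image thus lies
  in $k$, and $b\in\Lambda$.

  The ring $\Lambda_N$ has dimension two. It has dimension at most two, because
  the complement of $N$ in $\Spec\Lambda$ is the spectrum of the one-dimensional
  ring $B[1/st]=k(s)[t^{\pm1/\ell^\infty}]$. By going down for $B_0\to B$, there
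  is a prime $\fP\subseteq(s,t_0,t_1,\dots)$ of $B$ lying over $(s-t)B_0$. Then
  $\fP\cap\Lambda$ is contained in $N$, and it contains $st(s-t)$ but not $st$.
  So it lies strictly between $0$ and $N$.
\end{example}

To postpone the failure, we need a ring $C$ with more divisors. Fix $n\geq0$ and
a countably infinite set $\Pi$ of monic irreducible polynomials in one variable
over $k$. Let $p_0,p_1,\dots$ be an enumeration of the prime elements
\[
  \pi(s_j)\in k[s_0,\dots,s_n]\qquad(\pi\in\Pi,\ 0\leq j\leq n).
\]
Let $\Sigma$ be the multiplicative set of polynomials that are divisible by no
$p_i$, and put
\begin{equation}\label{E:data}
  C=\Sigma^{-1}k[s_0,\dots,s_n],\qquad g_i=p_0p_1\cdots p_i.
\end{equation}

\begin{lemma}\label{L:points}
  With the data \eqref{E:data}, every maximal ideal of
  $C\otimes_kk(x_1,\dots,x_m)$ contains some $g_i$ if and only if $m\leq n$.
\end{lemma}
\begin{proof}
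  Write $s=(s_0,\dots,s_n)$, $x=(x_1,\dots,x_m)$, and $L=k(x)$. If $m>n$, then
  $s_j\mapsto x_{j+1}$ defines a surjection $C\otimes_kL\to L$ that is injective
  on $C$. Its kernel is a maximal ideal that contains no $g_i$.

  Let $m\leq n$, and let $\fq$ be a prime of $C\otimes_kL$ that contains no
  $g_i$. We show that $\fq$ is not maximal. The ring $C\otimes_kL$ is obtained
  from $k[s,x]$ by inverting $\Sigma$ and $k[x]\setminus\{0\}$. Put
  $\fp=\fq\cap k[s,x]$, so that $\fp\cap k[x]=0$. An irreducible element of
  $k[s]$ either belongs to $\Sigma$ or is a scalar multiple of some $p_i$. Hence
  $\fp\cap k[s]=0$ as well.

  The function field of $Y=\Spec k[s,x]/\fp$ thus has transcendence degree at
  least $n+1>m$ over $k$. So some $s_j$ is transcendental over $L$ in this
  field. Consequently, both maps
  \[
    s\colon Y\to\A^{n+1}_k,\qquad (s_j,x)\colon Y\to\A^1_k\times\A^m_k
  \]
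  are dominant. By generic flatness, they are both flat on a dense open subset
  $Y^\circ\subseteq Y$. The image of $s_j\colon Y^\circ\to\A^1_k$ is open and
  nonempty. As $\Pi$ is infinite, this image contains the point $(\pi)$ for some
  $\pi\in\Pi$.

  Let $\fp'\supseteq\fp$ be the prime of $k[s,x]$ given by a generic point of
  the nonempty closed subset $V(\pi(s_j))\subseteq Y^\circ$. By going down for
  the two flat maps, $\fp'$ contracts to the prime generated by $\pi(s_j)$, both
  in $k[s]$ and in $k[s_j,x]$. So $\fp'$ is disjoint from $\Sigma$ and from
  $k[x]\setminus\{0\}$. It therefore generates a prime of $C\otimes_kL$, which
  contains both $\fq$ and the element $\pi(s_j)\notin\fq$.
\end{proof}

We can now finish the proof of the first main result.

\begin{proof}[Proof of Theorem~\ref{main:counter}]
  Form $\Lambda$ from the data \eqref{E:data}, and let $R$ be either the local
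  domain $\Lambda_N$ or the zero-dimensional local ring $\Lambda/\tau\Lambda$.
  Both have residue field $k$, and both are countable if $k$ is. Conditions (1)
  and (2) are equivalent by Proposition~\ref{P:generic}. Conditions (1) and (3)
  are equivalent by Proposition~\ref{P:criterion} and Lemma~\ref{L:points}.

  For $n=0$ we may instead take the normal two-dimensional domain $\Lambda_N$ of
  Example~\ref{E:normal}, which is also countable if $k$ is. Its polynomial
  rings in $m\geq1$ variables are faithfully flat over $\Lambda_N[x]$, so they
  are not telescoping.
\end{proof}

Finally, we show that the hypothesis of quasi-finiteness in
Theorem~\ref{main:qf} is sharp.

\begin{corollary}\label{C:sharp}
  Over every field $k$, there is a local $k$-algebra $R$ such that a flat
  $R$-algebra of finite presentation is telescoping if and only if it is
  quasi-finite.
\end{corollary}
\begin{proof}
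  Let $R$ be the zero-dimensional ring of Theorem~\ref{main:counter} for $n=0$.
  One implication is Theorem~\ref{main:qf}. Suppose that $S$ is flat and of
  finite presentation over $R$, but not quasi-finite. Then $S\otimes_Rk$ has
  positive dimension. So there are a prime $\fq$ of $S$ and an element $y\in S$
  whose image in $\kappa(\fq)$ is transcendental over $k$. The ring
  $R\otimes_kk(x)$ has a single prime, with residue field $k(x)$, and
  $x\mapsto y$ defines a local homomorphism $R\otimes_kk(x)\to S_\fq$. Both
  rings are flat and essentially of finite presentation over $R$. Modulo the
  maximal ideal of $R$, the source becomes a field. By the fiberwise criterion
  for flatness \cite[Tag 00R7]{Stacks}, the homomorphism is flat, and hence
  faithfully flat. Since $R\otimes_kk(x)$ is not telescoping,
  Corollary~\ref{C:basic} shows that neither $S_\fq$ nor $S$ is.
\end{proof}

\end{document}
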